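\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\def\rmd{\mathrm{d}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\divergence}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\osc}{osc}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\numberwithin{equation}{section}

\title{Transport by planar vector fields with fractal vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the transport equation on the two-dimensional torus for incompressible vector fields whose vorticity is a measure. Suppose that the singular part of the vorticity lives on a set of Hausdorff dimension $D$ and that the field has $\alpha\leq1$ time derivatives in $L^1$. We prove that bounded solutions and regular Lagrangian flows exist and are unique whenever $\alpha(2-D)>1$. The singular set may be dense, nothing is assumed about the normal component of the field, and an arbitrary incompressible $BV$ field or integrable vorticity may be added.

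We also prove that almost every trajectory misses a set carrying the singular vorticity, and that this fails in general when $\alpha(2-D)<1$.

The main ingredient is a theorem of Jones--Wolff type: any vorticity of dimension less than one is shielded, at arbitrarily small scales, by the closed streamlines that it generates.
\end{abstract}

\section{Introduction}
This paper concerns the well-posedness of the transport equation
\begin{equation}\label{TE}\tag{TE}
\partial_t u+b\cdot\nabla u=0\quad\text{on }(0,T)\times\T^2,\qquad u(0,\cdot)=u_0,
\end{equation}
and of the associated ordinary differential equation
\begin{equation}\label{ODE}\tag{ODE}
\dot\gamma(t)=b(t,\gamma(t)),
\end{equation}
when $b$ is divergence free and its vorticity is only a finite measure. Such fields are the velocities generated by point vortices and by more general singular distributions of vorticity. They are typically unbounded and not of bounded variation. We work on $\T^2=\R^2/\mathbb Z^2$ to avoid conditions at infinity.

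\begin{definition}
A bounded function $u$ is a \emph{weak solution} of \eqref{TE} if
\[
\int u_0\,\phi(0,\cdot)\,\rmd x+\iint u\,(\partial_t\phi+b\cdot\nabla\phi)\,\rmd x\,\rmd t=0
\qquad\forall\phi\in C_c^\infty([0,T)\times\T^2).
\]
It is \emph{renormalized} if, for each $h\in C^1(\R)$, $h(u)$ is a weak solution with datum $h(u_0)$.
\end{definition}

\begin{definition}
A \emph{generalized flow} of $b$ is a finite positive measure $\eta$ on $C([0,T];\T^2)$, concentrated on absolutely continuous solutions of \eqref{ODE}, such that the law of $\gamma(t)$ has a density bounded uniformly in $t$. It is \emph{incompressible} if this density is $1$. A map $X$ with $X(0,x)=x$ is a \emph{regular Lagrangian flow} if the image of Lebesgue measure under $x\mapsto X(\cdot,x)$ is a generalized flow. We say that $\eta$ \emph{avoids} $\Sigma\subset[0,T]\times\T^2$ if the graph of $\eta$-almost every curve is disjoint from $\Sigma$.
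\end{definition}

DiPerna \& Lions \cite{DL} proved well-posedness for Sobolev fields and Ambrosio \cite{Am} for $BV$ fields. Bouchut \& Crippa \cite{BC} constructed a unique flow when $\nabla b$ is a singular integral of an $L^1$ function, and singled out singular integrals of \emph{measures} as a case to be understood \cite[\S1.4]{BC}. Crippa et al.\ \cite{CLMN} treated a point vortex on a Lipschitz path in a $BV$ background.

Miot \& Sharples \cite{MS} went on to consider fractal singular sets. In the plane their result reads as follows \cite[Proposition 1.4]{MS}. Let $b$ be $BV$ off a compact set $S$ made of $\alpha$-H\"older curves, whose time sections have box-counting dimension at most $D$, and let $d_S$ be the distance to $S$. Then \eqref{TE} is well posed provided that
\begin{equation}\label{MScondition}
b\cdot\nabla d_S\in L^1_tL^q_x\qquad\text{with}\qquad\frac1q+\frac1{\alpha(2-D)}<1.
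\end{equation}
For a field generated by vorticity on $S$, the normal component in \eqref{MScondition} is not ours to choose, and size estimates never give enough integrability (see Section \ref{sec:application}). We show that for these fields the hypothesis can be dropped altogether, while keeping the best exponent that \eqref{MScondition} allows.

Let $K$ be the periodic Biot--Savart kernel. Near the origin it differs from $K_0(x)=x^\perp/(2\pi\abs x^2)$ by a smooth function. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $D\geq0$ and $0<\alpha\leq1$, and let $b=v+K*f+w$, where
\begin{enumerate}[label=\textup{\roman*)}]
\item $v\in L^1(0,T;BV(\T^2))$ is divergence free and $f\in L^1((0,T)\times\T^2)$;
\item $w\in L^1((0,T)\times\T^2)$ is divergence free, and $\omega_t=\curl w_t$ is a finite signed measure for almost every $t$, with $\int_0^T\norm{\omega_t}\,\rmd t<\infty$;
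\item for almost every $t$ the singular part $\omega_t^s$ is concentrated on a set of Hausdorff dimension at most $D$;
\item $\int_0^{T-h}\norm{w_{t+h}-w_t}_{L^1}\,\rmd t\leq Ch^\alpha$ for $0<h<T$.
\end{enumerate}
If
\begin{equation}\label{threshold}
\alpha(2-D)>1,
\end{equation}
then
\begin{itemize}
\item for each $u_0\in L^\infty(\T^2)$ the equation \eqref{TE} has exactly one weak solution, and this solution is renormalized;
\item \eqref{ODE} has exactly one regular Lagrangian flow, and this flow preserves Lebesgue measure;
\item there is a Borel set $\Sigma$, carrying the measure $\mu:=\rmd t\,\abs{\omega_t^s}$, which every generalized flow avoids.
\end{itemize}
\end{theorem}

No time regularity is required of $v$ or $f$. For Lipschitz dependence on time the theorem covers every dimension $D<1$. For vorticity carried by curves it takes the following form.

\begin{proposition}\label{prop:curves}
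Let $\bar\omega$ be a finite signed measure on a Borel set $S_0\subset\T^2$, and let $Z\colon[0,T]\times S_0\to\T^2$ be a Borel map that is $\alpha$-H\"older in $t$, uniformly on $S_0$. Suppose that $\dim_{\rm H}Z(t,S_0)\leq D$ for almost every $t$ and that \eqref{threshold} holds. Then the conclusions of Theorem \ref{thm:main} hold for $w_t=K*(Z(t,\cdot)_\#\bar\omega)$ and any $v,f$ as in \textup{i)}.
\end{proposition}

The exponent in \eqref{threshold} is optimal for avoidance.

\begin{proposition}\label{prop:sharp}
Let $0\leq D<1$, $\alpha>0$ and $\alpha(2-D)<1$. There is a field $b=w$ satisfying \textup{ii)--iv)}, with each $\omega_t^s$ a probability measure, such that no incompressible generalized flow avoids any Borel set of positive $\mu$-measure.
\end{proposition}

We do not prove that uniqueness itself fails when $\alpha(2-D)<1$, and we leave the case of equality open.

\subsection{Existence and uniqueness}
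Crippa \& De Lellis \cite{CDL} prove uniqueness by estimating the logarithm of the distance between two trajectories. As explained in \cite{BC}, a weak $L^1$ bound on difference quotients is exactly borderline for this method, so some smallness is needed. For $L^1$ vorticity it comes from equi-integrability. Nguyen \cite{Ng} obtains it for singular integrals of $BV$ functions from Alberti's rank one theorem and an anisotropic distance. He also shows that uniqueness can fail when the gradient is a rough singular integral of a measure.

Measures are allowed in one block of the derivative in \cite{BBC}, and autonomous planar fields can be treated through their stream function \cite{BD,ABC}; see \cite{ABRV} for a recent account of the theory. We know of no earlier uniqueness theorem for general time-dependent vorticities of dimension between $0$ and $1$. Here the smallness comes from avoidance: trajectories stay away from a compact set carrying almost all of $\mu$.

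We use four known facts. Below, $B(x,r)$ is a closed ball, and $\norm{\cdot}_{1,\infty}$ is the weak $L^1$ quasinorm.
\begin{enumerate}[label=(F\arabic*)]
\item (Superposition principle \cite{Am,AC}.) If $b$ is integrable and divergence free, every nonnegative weak solution $u$ is the density of $\gamma(t)$ under some generalized flow.
\item (\cite[\S\S3--4]{BC}, after localization.) For each finite measure $\lambda$ there is $U_\lambda\geq0$ with $\norm{U_\lambda}_{1,\infty}\lesssim\norm\lambda$ and $\norm{U_\lambda}_{L^2}\lesssim\norm\lambda_{L^2}$ such that, for $x,y$ outside a null set,
\[\abs{K*\lambda(x)-K*\lambda(y)}\leq\abs{x-y}\,(U_\lambda(x)+U_\lambda(y)).\]
\item (\cite{CDL}.) For $v\in BV$ and $x,y$ outside a null set,
\[\abs{v(x)-v(y)}\lesssim\abs{x-y}\,(M\abs{Dv}(x)+M\abs{Dv}(y)),\]
where the maximal function $M$ uses only radii up to $2\abs{x-y}$.
\item (\cite{Al,AFP}.) If $v\in BV$ is divergence free, then $D^sv=\pm\,\xi^\perp\otimes\xi\,\abs{D^sv}$ for a Borel unit vector field $\xi$. Moreover $\abs{Dv}$ vanishes on sets of zero length.
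\end{enumerate}

\subsection{Fractal geometry}
A point vortex is surrounded by closed streamlines, which keep the fluid away from it. A fractal measure has no such symmetry, and its clusters need not be well separated. Nevertheless, the same effect occurs in every dimension below one.

\begin{theorem}\label{thm:shield}
Let $0\leq D<\theta<1$. There is $c_0>0$, and for every $\varepsilon>0$ there is $L<\infty$, with the following property. Let $m$ be a finite positive measure on $\T^2$ concentrated on a set of Hausdorff dimension at most $D$. For $m$-almost every $x$ there are arbitrarily small radii $R$ such that $\Gamma:=m(B(x,R))$ satisfies
\begin{equation}\label{record}
\Gamma\geq R^\theta,\qquad m(B(x,aR))\leq a^\theta\,\Gamma\quad\forall a\geq1,
\end{equation}
and such that some smooth $\chi\colon\T^2\to[0,1]$ supported in $B(x,8R)$ satisfies
\begin{equation}\label{barrier}
\abs{\nabla\chi}\leq\frac LR,\qquad\int\chi\,\rmd m\geq c_0\Gamma,\qquad\int\abs{(K*m)\cdot\nabla\chi}\,\rmd x\leq\varepsilon\Gamma.
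\end{equation}
\end{theorem}

A cut-off chosen without regard to the streamlines only gives a bound of order $\Gamma$ for the last integral.

The proof relates $\int\log\abs{\nabla\psi}\,\Delta\psi$ to the number of closed level curves of a stream function $\psi$. The idea of linking such an integral to critical points comes from the work of Carleson \cite{Ca} and Jones \& Wolff \cite{JW} on harmonic measure, where $\psi$ is a Green function and so is constant on the support of $\Delta\psi$. We have no such information, and instead add a uniform stream and average over its direction, as in Cartan's identity in Nevanlinna theory. Our selection of scales is in the spirit of the local entropy averages of Hochman \& Shmerkin \cite{HS}.

\subsection{Avoidance}
Following Aizenman \cite{Ai} (see also \cite{RS,MS}), we prove avoidance by estimating a flux. If $\chi\geq0$ is smooth and $I$ is a time interval, the chain rule gives, for any generalized flow,
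\begin{equation}\label{flux}
\eta\Big\{\sup_{t\in I}\chi(\gamma(t))\geq1\Big\}\lesssim\int\chi\,\rmd x+\int_I\!\int\abs{b\cdot\nabla\chi}\,\rmd x\,\rmd t.
\end{equation}
In those works $\chi$ is a function of $d_S$. We use the functions of Theorem \ref{thm:shield} instead.

This explains \eqref{threshold}. A cluster of size $R$ and circulation $R^D$ persists for a time $R^{1/\alpha}$, after which its barrier must be replaced at a cost $R^2$. The cost is negligible compared with the $\mu$-measure $R^{D+1/\alpha}$ that has been shielded exactly when $\alpha(2-D)>1$.

\section{Proofs of the main results}
We first deduce well-posedness from avoidance, then deduce avoidance from Theorem \ref{thm:shield}, and then prove that theorem. We write $m_t=\abs{\omega_t^s}$, so that $\mu=\rmd t\,m_t$.

\subsection{Existence and uniqueness of solutions}
This part combines the methods of \cite{CDL,BC,Ng}. Note that i) and ii) imply $b\in L^1(0,T;L^{3/2})$.

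\begin{theorem}\label{thm:unique}
Assume \textup{i)} and \textup{ii)}, and let $\eta$ be a generalized flow that avoids a Borel set $\Sigma$ carrying $\mu$. Then the conditional measures $\eta_x$ of $\eta$ given $\gamma(0)=x$ are Dirac masses.
\end{theorem}

\begin{proof}
Fix $\Lambda\geq2$, a compact set $F\subset\Sigma$ with $\mu(F^c)\leq\Lambda^{-3}$, and $\delta_0>0$. We regard all fields as periodic on $\R^2$.

\emph{Step 1.} We construct a Lipschitz matrix field $A(t,x)$ with $\abs z\leq\abs{Az}\leq\Lambda\abs z$, and a function $g=g_1+g_2$ with
\[
g_1\in L^1,\qquad\int_0^T\norm{g_2(t)}_{1,\infty}\,\rmd t\leq\frac C\Lambda,
\]
where $C$ is independent of $\Lambda$ and $\delta_0$. They will satisfy
\begin{equation}\label{quotient}
\abs{A(t,x)(b_t(x)-b_t(y))}\leq\abs{A(t,x)(x-y)}\,(g(t,x)+g(t,y))
\end{equation}
whenever $(t,x)$ and $(t,y)$ lie outside a null set and at distance at least $\delta_0$ from $F$.

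Split $f+\omega$ into the restriction of $\omega^s$ to $F$, a bounded function, and a measure of mass at most $2\Lambda^{-3}$. At the points in question, the first piece generates a field with Lipschitz constant $C(\delta_0)\norm{\omega_t}$. The other two are handled by (F2). Inserting $A$ costs at most a factor $\Lambda$, so it remains to treat $v$.

For a unit vector $\xi$, let $A_\xi$ be the matrix with rows $\xi^\perp$ and $\Lambda\xi$. Then $\abs{A_\xi(\xi^\perp\otimes\xi)A_\xi^{-1}}=1/\Lambda$. By (F4) there are finitely many disjoint compact sets $F_i$, carrying all but $\Lambda^{-3}$ of the measure $\rmd t\,\abs{D^sv_t}$, and unit vectors $\xi_i$, such that
\[
\abs{A_{\xi_i}\,D^sv\,A_{\xi_i}^{-1}}\leq2\Lambda^{-1}\abs{D^sv}\quad\text{on }F_i.
\]
Take $\delta_1$ so small that the $2\delta_1$-neighbourhoods of the $F_i$ are disjoint. Let $A=A_{\xi(t,x)}$, where $\xi$ is Lipschitz and equals $\xi_i$ within distance $\delta_1$ of $F_i$.

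Pairs with $\abs{x-y}\geq\delta_1/(10\Lambda)$ are dealt with by adding a multiple of $\abs v$ to $g_1$. For the other pairs apply (F3) in the linear coordinates given by $A(t,x)$. This produces averages of $\abs{A\,Dv\,A^{-1}}$ over ellipses contained in $B(x,\delta_1/2)$. Such an ellipse meets $F_i$ only if $A(t,x)=A_{\xi_i}$. Each $F_i$ therefore contributes a maximal function over ellipses of one fixed shape, whose weak $L^1$ constant is absolute. These functions have disjoint supports, so their total quasinorm is $\lesssim\Lambda^{-1}\norm{D^sv_t}$.

The rest of $\abs{Dv}$ contributes at most $\Lambda^2$ times its ordinary maximal function. It is the sum of a bounded function and a measure of mass at most $2\Lambda^{-3}$. This proves \eqref{quotient}.

\emph{Step 2.} Let $\pi$ be the integral of $\eta_x\otimes\eta_x$ against the law of $\gamma(0)$. Let $\pi'$ be its restriction to the pairs $(\gamma,\gamma')$ whose graphs stay at distance at least $\delta_0$ from $F$. Lift each pair to $\R^2$ from a common initial point and put
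\[
\Phi(t)=\log\Big(1+\frac{\abs{A(t,\gamma(t))(\gamma(t)-\gamma'(t))}}\delta\Big).
\]
By \eqref{quotient}, for $\pi'$-almost every pair,
\[
\Phi'\leq C_\Lambda(1+\abs{b(\gamma)})+g_1(\gamma)+g_1(\gamma')+\min\{G,H/\delta\},
\]
where $G=g_2(\gamma)+g_2(\gamma')$ and $H=\Lambda(\abs{b(\gamma)}+\abs{b(\gamma')})$. The function $B(t)=\norm H_{L^{3/2}(\pi)}$ is integrable, and
\begin{align*}
\int\min\{G,H/\delta\}\,\rmd\pi&\leq\int\min\{G,\delta^{-4}B\}\,\rmd\pi+\frac1\delta\int_{H>\delta^{-3}B}H\,\rmd\pi\\
&\lesssim B(t)+\norm{g_2(t)}_{1,\infty}\log(1/\delta).
\end{align*}
Integrating in time, dividing by $\log(1/\delta)$ and letting $\delta\to0$, we find $\pi'\{\gamma\neq\gamma'\}\lesssim1/\Lambda$. Since $F$ is compact and avoided, $\pi'$ increases to $\pi$ as $\delta_0\to0$. Finally we let $\Lambda\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The third assertion is Theorem \ref{thm:avoid} below, so Theorem \ref{thm:unique} applies to every generalized flow. Applying (F1) to $u=1$ gives a measure-preserving regular Lagrangian flow $X$. The sum of two generalized flows is a generalized flow, so every generalized flow is concentrated on the curves $X(\cdot,x)$. In particular $X$ is unique.

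The formula $u_t\,\rmd x=X(t,\cdot)_\#(u_0\,\rmd x)$ defines a weak solution. Every weak solution $u$ has this form, by (F1) applied to $u+\norm u_{L^\infty}$. Theorem \ref{thm:unique}, used backwards in time on $[0,t]$, shows that $X(t,\cdot)$ is essentially injective. Hence $u(t,X(t,x))=u_0(x)$ almost everywhere, and $u$ is renormalized.
\end{proof}

\subsection{Avoidance of singularities}
\begin{theorem}\label{thm:avoid}
Under the hypotheses of Theorem \ref{thm:main}, there is a Borel set carrying $\mu$ that every generalized flow avoids.
\end{theorem}

By \eqref{threshold} we can fix $\theta$ and $\beta$ with
\[
D<\theta<1,\qquad1/\alpha<\beta<2-\theta.
\]
For a positive measure $\lambda$ on $\T^2$ put
\[
\varphi_{x,R}(y)=\frac R{R+\abs{x-y}},\qquad P\lambda(x,R)=\int\varphi_{x,R}\,\rmd\lambda\approx\sum_{j\geq0}2^{-j}\lambda(B(x,2^jR)).
\]
This quantity controls the velocity generated by $\lambda$, since
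\begin{equation}\label{potential}
\frac1R\int_{B(x,8R)}\int\frac{\rmd\lambda(y')}{\abs{y-y'}}\,\rmd y\lesssim P\lambda(x,R).
\end{equation}

\begin{proof}
Countable unions of avoided sets are avoided. It therefore suffices to show that every Borel set $E_0$ with $\mu(E_0)>0$ has a Borel subset of positive measure that all generalized flows avoid. We assume that $\omega^s=\mu$ on $E_0$; the other sign is treated in the same way.

\emph{Step 1: a compact subset.} As $D<1$, we have $Pm_t(x,R)/R\to\infty$ as $R\to0$ for $\mu$-almost every $(t,x)$. The differentiation theorem for measures \cite{Ma} then gives
\begin{equation}\label{sign}
P\abs{\omega_t-m_t}(x,R)=o(Pm_t(x,R))\qquad\text{as }R\to0
\end{equation}
almost everywhere on $E_0$. Choose a compact set $E\subset E_0$ of positive measure and constants $R_0,C>0$ such that, at every $(t,x)\in E$,
\begin{itemize}
\item \eqref{sign} holds, and its left side is at most $\frac18Pm_t(x,R)$ for $R\leq R_0$;
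\item $\norm{m_t}\geq1/C$, and $\int_{\abs{s-t}<h}\norm{\omega_s}\,\rmd s\leq Ch$ for all $h>0$.
\end{itemize}
Let $\nu=\rmd t\,\nu_t$ be the restriction of $\mu$ to $E$. Implicit constants may now depend on $E$, but not on the parameter $\varepsilon$ introduced below. For $z=(t,x)$ and $j\geq0$ set
\[
I=I(t,R)=\{s\in(0,T):\abs{s-t}<R^\beta\},\qquad Q_j(z,R)=I\times B(x,2^jR).
\]
For fixed $j$ these cylinders are balls of the metric $\max\{\abs{t-s}^{1/\beta},2^{-j}\abs{x-y}\}$, so the $5r$-covering lemma applies to them.

\emph{Step 2: oscillation in time.} Define
\[
O_j(z,R)=R^{-\beta}\int_I\!\int\frac{\varphi_{x,2^jR}^2}{2^jR}\,\abs{w_s-w_t}\,\rmd y\,\rmd s.
\]
The triangle inequality gives $\varphi_{x,r}(y)\,Pm_t(y,r)\leq Pm_t(x,r)$, and hence
\[
\int\frac{\varphi_{x,r}(y)^2}{Pm_t(x,r)}\,\rmd m_t(x)\leq1.
\]
By Fubini's theorem and iv),
\[
\int\frac{O_j(z,R)}{Pm_t(x,2^jR)}\,\rmd\mu(z)\lesssim2^{-j}R^{\alpha\beta-1}.
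\]
This is summable over $j\geq0$ and dyadic $R\leq1$, and other radii are comparable to dyadic ones. So for $\mu$-almost every $z$,
\begin{equation}\label{osc}
\sup_{j\geq0}\frac{O_j(z,R)}{Pm_t(x,2^jR)}\to0\qquad\text{as }R\to0.
\end{equation}

\emph{Step 3: the measure of cylinders.} For $\nu$-almost every $z$, all small $R$ and all $j\geq0$,
\begin{equation}\label{cylinder}
\nu(Q_j(z,R))\lesssim R^\beta\,Pm_t(x,2^jR).
\end{equation}
Put $r=2^jR$. If $r>R_0$, this follows from the second property of $E$. Let $r\leq R_0$, and suppose that $E$ contains a point $(s,x')$ with $x'\in B(x,r)$. The functions $\varphi_{x,r}$ and $\varphi_{x',r}$ agree up to a factor $2$, so the first property of $E$ gives
\[
\int\varphi_{x,r}\,\rmd\omega_s\geq\tfrac12Pm_s(x,r)\geq\tfrac14\nu_s(B(x,r)).
\]
If there is no such point then $\nu_s(B(x,r))=0$. In both cases
\[
\nu_s(B(x,r))\leq4P\abs{\omega_t}(x,r)+4\int\abs{\nabla\varphi_{x,r}}\,\abs{w_s-w_t}\,\rmd y.
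\]
Since $\abs{\nabla\varphi_{x,r}}=\varphi_{x,r}^2/r$, integrating in $s$ and using \eqref{osc} proves \eqref{cylinder}.

\emph{Step 4: the rest of the field.} Let $\lambda=\rmd s\,\lambda_s$, where
\[
\lambda_s=\abs{Dv_s}+(\abs{f_s}+\norm{v_s}_{L^1})\,\rmd y+\abs{\omega_s-\nu_s}.
\]
Then $\abs{v_s+K*f_s}(y)\lesssim\int\abs{y-y'}^{-1}\rmd\lambda_s(y')$, and $\lambda\perp\nu$ by (F4). Consider the ratios
\[
a_j(z,R)=\lambda(Q_j(z,R))/\nu(Q_j(z,5R)).
\]
The covering lemma gives $\nu\{\sup_{R\leq1}a_j>a\}\leq\norm\lambda/a$. This has two consequences for $\nu$-almost every $z$. By Borel--Cantelli, $\sup_{R\leq1}a_j\leq C(z)(1+j)^2$ for all $j$. By first removing from $\lambda$ its restriction to a large compact $\nu$-null set, $a_j(z,R)\to0$ as $R\to0$ for each $j$.

Fix $\varepsilon>0$. For $\nu$-almost every $z=(t,x)$, apply Theorem \ref{thm:shield} to $m_t$ at $x$, and let $R\to0$ along the radii it provides. By \eqref{record} we have $Pm_t(x,2^jR)\lesssim2^{j\theta}\Gamma$, so \eqref{cylinder} gives
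\begin{equation}\label{doubling}
\nu(Q_j(z,5R))\lesssim2^{j\theta}\,\Gamma R^\beta.
\end{equation}
As $\theta<1$, dominated convergence yields
\begin{equation}\label{background}
\int_IP\lambda_s(x,R)\,\rmd s\lesssim\Gamma R^\beta\sum_j2^{-j(1-\theta)}a_j(z,R)=o(\Gamma R^\beta).
\end{equation}

\emph{Step 5: barriers.} Let $\chi$ be the function in \eqref{barrier}, and write
\begin{align*}
b_s&=K*m_t+(w_t-K*m_t)+(w_s-w_t)+(v_s+K*f_s),\\
\nu_s&=m_t+(\omega_t-m_t)+(\omega_s-\omega_t)+(\nu_s-\omega_s).
\end{align*}
We test the first line against $\nabla\chi$ and the second against $\chi$, and integrate over $I$. In each line the last three terms contribute $o(\Gamma R^\beta)$, by \eqref{sign}, \eqref{osc} and \eqref{background} respectively. Here we use \eqref{potential}, the fact that $L$ does not depend on $R$, and the fact that the mean of $w_t$ contributes $O(R^{1+\beta})$. Also $\int\chi\lesssim R^2=o(\Gamma R^\beta)$, because $\beta+\theta<2$. For a small enough admissible $R$ we therefore have
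\begin{equation}\label{onebarrier}
\int\chi\,\rmd y+\int_I\!\int\abs{b\cdot\nabla\chi}\,\rmd y\,\rmd s\lesssim\varepsilon\Gamma R^\beta,\qquad\int_I\!\int\chi\,\rmd\nu_s\,\rmd s\gtrsim\Gamma R^\beta.
\end{equation}
By \eqref{doubling} there is $c_1>0$, independent of $z$ and $\varepsilon$, such that the set
\[
V_z=\{(s,y)\in E:s\in I,\ \chi(y)\geq c_1\}\subset Q_3(z,R)
\]
satisfies $\nu(V_z)\gtrsim\Gamma R^\beta\gtrsim\nu(Q_3(z,5R))$.

Select disjoint cylinders $Q_3(z_i,R_i)$ such that the $Q_3(z_i,5R_i)$ cover $\nu$-almost all of $E$, and let $V^\varepsilon=\bigcup_iV_{z_i}$. Then $\nu(V^\varepsilon)\gtrsim\nu(E)$ and $\sum_i\Gamma_iR_i^\beta\lesssim\nu(E)$. By \eqref{flux} and \eqref{onebarrier}, the curves meeting $V^\varepsilon$ have $\eta$-measure at most $C_\eta\varepsilon$ for any generalized flow $\eta$. The upper limit of the sets $V^{2^{-k}}$ has positive $\nu$-measure, and it is avoided by Borel--Cantelli.
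\end{proof}

\subsection{Closed streamlines of fractal vorticity}
Theorem \ref{thm:shield} rests on the following quantitative statement in the plane.

\begin{lemma}\label{lem:streamlines}
Let $a>0$ and $0<\theta<1$, and let $n$ be sufficiently large. Let $\nu$ be a probability measure on the unit disc, and suppose that some collection of at most $2^{\theta n}$ dyadic squares of side $2^{-n}$ has $\nu$-measure at least $a$. Then there is $\chi\in C_c^\infty(\R^2)$ with $0\leq\chi\leq1$ and
\[
\abs{\nabla\chi}\lesssim2^n,\qquad\int\chi\,\rmd\nu\gtrsim1,\qquad\int\abs{\nabla\chi}+\int\abs{(K_0*\nu)\cdot\nabla\chi}\lesssim n^{-1/2}.
\]
The constants depend only on $a$ and $\theta$.
\end{lemma}

\begin{proof}
Put $\ell=2^{-n}$. Fix a radial mollifier $\rho\geq0$ supported in $B(0,3)$ and positive on $B(0,2)$. Define
\[
\sigma=\nu*\rho_\ell,\qquad\psi_0=\frac1{2\pi}\log\abs\cdot*\sigma,\qquad k(x)=\int\frac{\ell\,\rmd\nu(y)}{(\ell+\abs{x-y})^3}.
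\]
The function $k$ varies by a bounded factor on discs of radius $\ell$, and
\begin{equation}\label{basic}
\sigma+\ell\abs{\nabla^3\psi_0}\lesssim k,\qquad\int k\lesssim1,\qquad\int_{B(0,100)}\abs{\nabla^2\psi_0}\lesssim n.
\end{equation}

\emph{Step 1: the velocity is large.} Discard from the given squares those with $\nu(Q)<a\ell^\theta/4$ and those with $\int_Qk>C\nu(Q)$. For large $C$ the remaining squares have measure at least $a/2$. On each of them,
\[
\Delta\psi_0=\sigma\gtrsim\nu(Q)\ell^{-2},\qquad\abs{\nabla^3\psi_0}\lesssim\nu(Q)\ell^{-3}.
\]
So for $i=1$ or $i=2$ we have $\partial_i^2\psi_0\gtrsim\nu(Q)\ell^{-2}$ on a subsquare of side comparable to $\ell$. On half of this subsquare, $\abs{\partial_i\psi_0}\gtrsim\nu(Q)/\ell\gtrsim\ell^{\theta-1}$. Hence $\abs{\nabla\psi_0}\gtrsim2^{(1-\theta)n}$ on a set of $\sigma$-measure $\gtrsim1$.

Let $Z\in[n^4,n^{4\sqrt n}]$ be a number to be chosen, and set $\psi=\psi_0+\zeta\cdot x$ with $\abs\zeta=Z$. Write $\mathbb E$ for the average over the direction of $\zeta$. Since $\mathbb E\log\abs{p+\zeta}=\log\max\{\abs p,Z\}$ and $\log Z=o(n)$,
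\begin{equation}\label{large}
\mathbb E\int\log\frac{\abs{\nabla\psi}}Z\,\rmd\sigma=\int\log^+\frac{\abs{\nabla\psi_0}}Z\,\rmd\sigma\gtrsim n.
\end{equation}

\emph{Step 2: counting closed streamlines.} For this step, rotate the axes so that $\zeta=(0,Z)$, and let $\Pi=\{\abs{x_1}<2\}$. For a regular value $\tau$ of $\psi$, let $N(\tau)$ be the number of closed components of $\{\psi=\tau\}$ in $\Pi$. We claim that
\begin{equation}\label{count}
\int\log\frac{\abs{\nabla\psi}}Z\,\rmd\sigma\leq C+2\pi\int N(\tau)\,\rmd\tau.
\end{equation}
For $\abs x\geq2$ we have $\abs{\nabla\psi_0}\lesssim\abs x^{-1}$ and $\abs{\nabla^2\psi_0}\lesssim\abs x^{-2}$. On $\partial\Pi$ we also have $\abs{\partial_1\psi}\lesssim\abs x^{-2}$. With $F_\delta=\frac12\log((\abs{\nabla\psi}^2+\delta^2)/Z^2)$,
\[
\divergence(F_\delta\nabla\psi)=F_\delta\,\sigma+\frac{\nabla^2\psi(\nabla\psi,\nabla\psi)}{\abs{\nabla\psi}^2+\delta^2}.
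\]
Integrate over $\Pi$, where the boundary terms are $O(1)$, and let $\delta\to0$. Where $\nabla\psi\neq0$, put $\mathbf n=\nabla\psi/\abs{\nabla\psi}$ and $\kappa=\divergence\mathbf n$, so that $\nabla^2\psi(\mathbf n,\mathbf n)=\sigma-\kappa\abs{\nabla\psi}$. The coarea formula and Sard's theorem give
\[
\int\log\frac{\abs{\nabla\psi}}Z\,\rmd\sigma\leq C+\int\rmd\tau\int_{\Pi\cap\{\psi=\tau\}}\kappa\,\rmd\mathcal H^1.
\]
The function $\psi$ increases strictly along each side of $\Pi$. Each regular level set therefore consists of closed curves and one simple arc crossing the strip. By the theorem of turning tangents, the total curvature of the arc is the difference of its angles with the horizontal at its two ends. These angles are $O(\abs x^{-2}/Z)$, and $\rmd\tau\leq2Z\,\rmd x_2$ along $\partial\Pi$, so the arcs contribute $O(1)$. On a closed curve $\mathbf n$ points outwards, because $\Delta\psi\geq0$, and the total curvature is $2\pi$. This proves \eqref{count}.

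The lowest point of a closed curve lies in $B(0,2)$, since $\nabla\psi$ points downwards there. As $\abs{\psi_0}\lesssim n$ on bounded sets and $Z\geq n^4$, the curve cannot reach the line $x_2=3$. Its diameter is thus at most $8$.

Curves of diameter $d\leq\ell/2$ contribute only $O(1)$ to $\int N$. Indeed, such a curve encloses a minimum of $\psi$, at which $\abs{\nabla^2\psi}\leq\Delta\psi=\sigma$. By \eqref{basic}, $\abs{\nabla\psi}\lesssim d\,k$ on the curve, so the integral of $k/\abs{\nabla\psi}$ along it is $\gtrsim1$. By the coarea formula the total contribution is $\lesssim\int k\lesssim1$.

\emph{Step 3: first integrals.} Let $r$ run over the dyadic numbers in $[\ell,8]$. Assign each closed curve of diameter in $(r/2,r]$, measurably, to one dyadic square $Q$ of side $r$ that it meets. The curve then lies in the tripled square $3Q$. Let $U_Q$ be the union of the curves assigned to $Q$, and define
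\begin{align*}
p_Q&=\int\#\{\text{curves of level $\tau$ assigned to }Q\}\,\rmd\tau,\\
G_Q(x)&=\int\#\{\text{curves of level $\tau$ assigned to $Q$ that enclose }x\}\,\rmd\tau.
\end{align*}
The divergence theorem and the coarea formula give $\nabla G_Q=-\mathbf 1_{U_Q}\nabla\psi$. Thus $G_Q$ is a Lipschitz function supported in $3Q$, with
\begin{equation}\label{integral}
\nabla^\perp\psi\cdot\nabla G_Q=0,\qquad\norm{\nabla G_Q}_{L^2}^2=\int G_Q\,\rmd\sigma.
\end{equation}
Each curve has length at least $r$, so $G_Q\leq p_Q\leq r^{-1}\norm{\nabla G_Q}_{L^1}\leq3\norm{\nabla G_Q}_{L^2}$. Inserting this in \eqref{integral}, we obtain
\begin{equation}\label{pQ}
0\leq G_Q\leq p_Q\leq3\norm{\nabla G_Q}_{L^2}\leq9\sigma(3Q).
\end{equation}
For each $r$ we have $\sum_Q\sigma(3Q)\leq9$.

\emph{Step 4: curves that survive without the uniform stream.} Call a square $Q$ of side $r$ \emph{light} if $\sigma(3Q)\leq rZ/n^2$, \emph{heavy} if $\sigma(3Q)>rZn^2$, and \emph{intermediate} otherwise. The intermediate classes for $Z=n^{4j}$, $1\leq j\leq\sqrt n$, are disjoint. We can therefore fix $Z$ so that the sum of $\sigma(3Q)$ over the intermediate squares of all sizes is $O(\sqrt n)$. By \eqref{pQ} the same bound holds for the sum of their $p_Q$.

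Next we estimate the light squares. Let $\bar p$ be the mean of $\nabla\psi$ over $3Q$, and let $H_Q=\int_{3Q}\abs{\nabla^2\psi_0}$. The normal $\mathbf n$ has zero integral along a closed curve, so $\mathbf n\cdot\bar p\leq\abs{\bar p}/2$ on at least a third of its length. Let $U'$ be the part of $U_Q$ where this holds. On $U'$ we have $\abs{\nabla\psi-\bar p}\geq\abs{\bar p}/2$, so Poincar\'e's inequality gives $\abs{U'}\lesssim rH_Q/\abs{\bar p}$. Consequently
\[
p_Q\lesssim\frac1r\int_{U'}\abs{\nabla G_Q}\lesssim\sigma(3Q)\Big(\frac{H_Q}{r\abs{\bar p}}\Big)^{1/2}.
\]
Now $\bar p-\zeta$ does not depend on $\zeta$, so $\mathbb E\abs{\bar p}^{-1/2}\lesssim Z^{-1/2}$. For a light square, the average of the right side is therefore $\lesssim n^{-1}(\sigma(3Q)H_Q)^{1/2}$. By Cauchy--Schwarz and \eqref{basic}, these averages sum to $O(n^{-1/2})$ for each $r$, and to $O(\sqrt n)$ in all.

Comparing with \eqref{large} and \eqref{count}, we find $\zeta$ for which the sum of $p_Q$ over all heavy squares is $\gtrsim n$. Each size contributes at most $81$. Hence there are $c>0$ and a size $r\geq2^{cn}\ell$ such that the family $\mathcal Q$ of heavy squares of side $r$ satisfies $\sum_{\mathcal Q}p_Q\gtrsim1$. Put
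\[
\chi_0=\sum_{Q\in\mathcal Q}\frac{G_Q}{\sigma(3Q)},\qquad g=\sum_{Q\in\mathcal Q}\frac{\abs{\nabla G_Q}}{\sigma(3Q)}.
\]
By \eqref{integral}, \eqref{pQ} and Cauchy--Schwarz,
\begin{equation}\label{chi0}
0\leq\chi_0\leq81,\qquad\nabla^\perp\psi\cdot\nabla\chi_0=0,\qquad\int\chi_0\,\rmd\sigma\geq\sum_{\mathcal Q}\frac{p_Q^2}{9\sigma(3Q)}\gtrsim1.
\end{equation}
There are at most $9/(rZn^2)$ squares in $\mathcal Q$, so
\begin{equation}\label{gbounds}
\sup_z\norm g_{L^2(B(z,r))}\lesssim1,\qquad\norm g_{L^1}\lesssim\frac1{Zn^2}.
\end{equation}

\emph{Step 5: smoothing.} Let $h\in[\ell,r/n]$ and $1\leq b_0\leq20$. A curve assigned to $Q\in\mathcal Q$ that separates two points of $B(z,b_0h)$ has length at least $h$ inside $B(z,(b_0+1)h)$. By the definition of $G_Q$ and the coarea formula,
\begin{equation}\label{oscG}
\osc_{B(z,b_0h)}\chi_0\leq\frac1h\int_{B(z,(b_0+1)h)}g\lesssim e_h(z):=\int\frac{h\,g(x)\,\rmd x}{(h+\abs{x-z})^2}.
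\end{equation}
Summing over dyadic $h\in[\ell,r/n]$ and using \eqref{gbounds},
\[
\sum_he_h(z)\lesssim\int_{B(z,r)}\frac{g(x)\,\rmd x}{\ell+\abs{x-z}}+\frac rn\int_{B(z,r)^c}\frac{g(x)\,\rmd x}{\abs{x-z}^2}\lesssim\sqrt n.
\]
Here the first integral is $O(\sqrt n)$ by Cauchy--Schwarz. The second term is $O(1)$, because $g$ has bounded support and has integral $O(r)$ on each square of side $r$. There are $\gtrsim n$ values of $h$, so we can fix one with $\int e_h\,\rmd\nu\lesssim n^{-1/2}$.

Let $\chi=\chi_0*\rho_h$. Then $\abs{\nabla\chi}\lesssim2^n$ and $Z\norm{\nabla\chi}_{L^1}\lesssim n^{-2}$. By \eqref{chi0} and \eqref{oscG},
\[
\int\chi\,\rmd\nu\geq\int\chi_0*\rho_\ell\,\rmd\nu-C\int e_h\,\rmd\nu\gtrsim1.
\]
Write $K_\ell=K_0*\rho_\ell$. The fields $\nabla^\perp\psi=K_\ell*\nu+\zeta^\perp$ and $\chi_0\nabla^\perp\psi$ are divergence free, so
\begin{multline*}
(K_0*\nu(x)+\zeta^\perp)\cdot\nabla\chi(x)\\
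=\iint\big(K_0(x-z)-K_\ell(y-z)\big)\cdot\nabla\rho_h(x-y)\,(\chi_0(y)-\chi_0(x))\,\rmd y\,\rmd\nu(z).
\end{multline*}
Fix $z$ and integrate the absolute value of the integrand in $x$ and $y$. Where $\abs{x-z}\leq10h$, we bound the two kernels by $C/\abs{x-z}$ and $C/\abs{y-z}$, and the result is $\lesssim\osc_{B(z,13h)}\chi_0\lesssim e_h(z)$. Elsewhere $K_\ell(y-z)=K_0(y-z)$, so the kernels differ by $O(h/\abs{x-z}^2)$. The first inequality in \eqref{oscG}, applied on $B(x,3h)$, again gives $O(e_h(z))$. Hence
\[
\int\abs{(K_0*\nu)\cdot\nabla\chi}\lesssim\int e_h\,\rmd\nu+Z\norm{\nabla\chi}_{L^1}\lesssim n^{-1/2},
\]
and $\chi/81$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shield}]
Fix an integer $A\geq10/(\theta-D)$, and let $M$ be a large multiple of $4$.

\emph{Step 1: record radii.} Put $\Theta(x,r)=r^{-\theta}m(B(x,r))$. For $m$-almost every $x$, the dimension hypothesis gives $\Theta(x,r)\geq r^{-(\theta-D)/2}$ along a sequence $r\to0$ (see \cite{Ma}). We consider only such points. Define
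\[
r_i(x)=\max\{r:\Theta(x,r)\geq2^{Mi}\}.
\]
Then $\Theta(x,r_i(x))=2^{Mi}$, and each $R=r_i(x)$ with $i\geq0$ satisfies \eqref{record}.

Call $i$ \emph{fast} at $x$ if $r_{i+1}(x)\geq2^{-AM}r_{i-1}(x)$. For infinitely many $J$ we have $\log_2(1/r_J)\leq2M(J+1)/(\theta-D)$. For these $J$, at most $\frac25J+O(1)$ of the indices $i<J$ fail to be fast.

Call $B(x,R)$ \emph{concentrated} if, for some integer $n\in[M/2,AM]$, a subset of $B(x,6R)$ of measure at least $m(B(x,R))/(400A)$ is covered by at most $2^{\theta n}$ squares of the grid of side $2^{-n}R$ based at $x$.

\emph{Step 2: almost every $x$ has infinitely many concentrated balls $B(x,r_i(x))$.} Let $E$ be the set of points for which none of these balls with $i\geq i_0$ is concentrated. For $Y\subset E$, let $W_i(Y)$ be the infimum of $\sum_lm(B(x_l,r_i(x_l)))$ over countable families $x_l\in E$ such that the balls $B(x_l,5r_i(x_l))$ cover $Y$. By the covering lemma and \eqref{record}, $W_i(Y)\leq\norm m$ and the outer measure of $Y$ is at most $5W_i(Y)$. We claim that, for $i\geq i_0$,
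\begin{equation}\label{content}
W_{i+1}(Y)\leq6W_i(Y),\qquad\text{and}\qquad W_{i+1}(Y)\leq\tfrac1{100}W_i(Y)\ \text{ if $i$ is fast on }Y.
\end{equation}

Let $x\in E$, $R=r_i(x)$, $\Gamma=m(B(x,R))$ and $y\in Y\cap B(x,5R)$. From $\Theta(y,6R)\geq2^{Mi}/6$ we get $r_{i-1}(y)\geq R$. The radius $r=r_{i+1}(y)$ satisfies $2^{M(i+1)}r^\theta\leq2^{Mi}(r+5R)^\theta$, so $r\leq2^{-M/2}R$. Choose disjoint balls $B(y_l,r_{i+1}(y_l))$, centred at such points, whose fivefold enlargements cover $Y\cap B(x,5R)$. They lie in $B(x,6R)$, so their total measure is at most $6\Gamma$. This proves the first inequality.

If $i$ is fast on $Y$, all the radii lie in $[2^{-AM}R,2^{-M/2}R]$. This range is covered by at most $4A$ intervals $[2^{-n}R,2^{M/4-n}R]$ with $M/2\leq n\leq AM$. Suppose that the total measure exceeds $\Gamma/100$. Then the balls with radii in one of these intervals carry at least $\Gamma/(400A)$. Each has measure at least $2^{M-\theta n}\Gamma$, so there are at most $6\cdot2^{\theta n-M}$ of them. Each meets $O(2^{M/2})$ grid squares. For large $M$ this makes $B(x,R)$ concentrated, contrary to $x\in E$. This proves \eqref{content}.

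Apply \eqref{content} to each of the at most $2^{J-i_0}$ possible patterns of fast indices in $[i_0,J)$. The points of $E$ for which at least half of these indices are fast have outer measure at most $5\norm m(24/100)^{(J-i_0)/2}$. By Step 1 and Borel--Cantelli, $m(E)=0$.

\emph{Step 3: the barrier.} Let $B(x,R)$ be a small concentrated ball with $R=r_i(x)$, and let $q$ be a large integer. By \eqref{record} there is $R'\in[7R+R/q,8R]$ such that $m(B(x,R')\setminus B(x,R'-R/q))\leq8\Gamma/q$. Let $\nu$ be the restriction of $m$ to $B(x,R')$. After normalization and rescaling by $8R$, Lemma \ref{lem:streamlines} applies with $a=1/(3200A)$. It gives $\tilde\chi$ with $\abs{\nabla\tilde\chi}\lesssim2^{AM}/R$ and
\[
\int\tilde\chi\,\rmd\nu\geq c\Gamma,\qquad\frac\Gamma R\int\abs{\nabla\tilde\chi}+\int\abs{(K_0*\nu)\cdot\nabla\tilde\chi}\lesssim M^{-1/2}\Gamma.
\]
Here $c$ depends only on $D$ and $\theta$, and we fix $q\geq16/c$.

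Let $\chi=\xi\tilde\chi$, where $\xi$ is a smooth cut-off equal to $1$ on $B(x,R'-R/q)$, supported in $B(x,R'-R/(2q))$, and with $\abs{\nabla\xi}\lesssim1/R$. Then $\int\chi\,\rmd m\geq c\Gamma/2$. On the support of $\chi$, \eqref{record} gives $\abs{K*m-K_0*\nu}\lesssim\Gamma/R$. By the Sobolev inequality $\norm{\tilde\chi}_{L^2}\lesssim M^{-1/2}R$, and so $\norm{\tilde\chi}_{L^3}\lesssim(R^2/M)^{1/3}$. Finally $\norm{K_0*\nu}_{L^{3/2}(B(x,8R))}\lesssim\Gamma R^{1/3}$. Together these give
\[
\int\abs{(K*m)\cdot\nabla\chi}\lesssim M^{-1/3}\Gamma.
\]
Choosing $M$ in terms of $\varepsilon$ completes the proof.
\end{proof}

\subsection{Application to vortex trajectories}\label{sec:application}
\begin{proof}[Proof of Proposition \ref{prop:curves}]
Conditions ii) and iii) are immediate, since the vorticity of $w_t$ is $Z(t,\cdot)_\#\bar\omega$ minus a constant. The estimate
\begin{equation}\label{translate}
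\norm{K(\cdot-y)-K(\cdot-y')}_{L^1}\lesssim\abs{y-y'}\log(2/\abs{y-y'})
\end{equation}
gives iv) with every exponent smaller than $\alpha$. As \eqref{threshold} is a strict inequality, Theorem \ref{thm:main} applies.
\end{proof}

With $D=0$ this covers countably many point vortices with summable circulations, of any signs, on uniformly $\alpha$-H\"older paths with $\alpha>1/2$. The paths may be dense and may collide. A single vortex on a Lipschitz path is the setting of \cite{CLMN}.

For $D>0$ one can compare with \eqref{MScondition}. If the vorticity gives mass at most $Cr^D$ to discs of radius $r$, then $\abs w\lesssim d_S^{D-1}$. On a $D$-dimensional set this bound yields $L^q$ integrability only for $q<(2-D)/(1-D)$. Since
\[
\frac{1-D}{2-D}+\frac1{\alpha(2-D)}\geq1\qquad\text{for all }\alpha\leq1,
\]
it never verifies \eqref{MScondition}, whereas Proposition \ref{prop:curves} applies throughout the range \eqref{threshold}. On the other hand, \cite{MS} proves avoidance of the whole of $S$, while we prove avoidance of a set that carries the vorticity.

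\subsection{Optimality of the exponent}
\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Take $T=1$. Let $q=2^j$, $p=2^{\lfloor Dj\rfloor}$ and $N=2q^2/p$. For large $j$ we have $N^\alpha<q$. Constants may depend on $j$.

A cell of level $k$ is a product $I\times Q$ of a grid interval of length $N^{-k}$ and a grid square of side $q^{-k}$. The cell of level $0$ is \emph{active}. Given an active cell, divide its $q^2$ subsquares into $q^2/p$ groups of $p$. During each of its $N$ subintervals make one group active, using each group exactly twice.

Let $\rho_k$ equal $(q^2/p)^k$ on the active cells of level $k$ and $0$ elsewhere. The probability measures $\rho_k(t,\cdot)\,\rmd x$ converge to a measure $m_t$ on a set of dimension at most $\log p/\log q\leq D$. Put $b=w=K*m_t$. Both marginals of $\mu=\rmd t\,m_t$ are Lebesgue measure, and $\rho_k$ is the average of $\mu$ over the cells of level $k$.

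If $t$ and $t+h$ lie in the same interval of level $k$, then $\norm{w_{t+h}-w_t}_{L^1}\lesssim(k+1)q^{-k}$ by \eqref{translate}. Therefore
\[
\int_0^{1-h}\norm{w_{t+h}-w_t}_{L^1}\,\rmd t\lesssim\sum_k(k+1)q^{-k}\min\{1,hN^k\}\lesssim h^\alpha,
\]
which is iv). Since $p<q$, \eqref{potential} gives $\int_{3Q}\abs{w_t}\lesssim(qp)^{-k}$ for every square $Q$ of level $k$.

Let $\eta$ be an incompressible generalized flow (one exists by (F1)), and set $Y_k(\gamma)=\int_0^1\rho_k(t,\gamma(t))\,\rmd t$. On an active cell $I\times Q$ of level $k$, the function $\rho_{k+1}-\rho_k$ has zero mean in time and is constant in space on each subsquare. The cell therefore contributes to $Y_{k+1}(\gamma)-Y_k(\gamma)$ only if $\gamma$ meets the boundary of one of these subsquares during $I$.

Apply \eqref{flux} with a cut-off of width $2^{-k/2}q^{-k}$ around these boundaries. The curves concerned have measure
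\[
\lesssim2^{-k/2}q^{-2k}+2^{k/2}(Np)^{-k}=2\cdot2^{-k/2}q^{-2k}.
\]
For each of them the contribution is $O(N^{-k}(q^2/p)^k)$, and there are $(Np)^k$ active cells. Hence $\norm{Y_{k+1}-Y_k}_{L^1(\eta)}\lesssim2^{-k/2}$, and the $Y_k$ are uniformly integrable.

Now let $F$ be compact with $\mu(F)>0$. Define $Y_k^F$ in the same way, using the cell averages of the restriction of $\mu$ to $F$. Then $0\leq Y_k^F\leq Y_k$ and $\int Y_k^F\,\rmd\eta=\mu(F)$. If the graph of $\gamma$ misses $F$, then $Y_k^F(\gamma)=0$ for large $k$. By uniform integrability this cannot happen for almost every $\gamma$. Every Borel set of positive $\mu$-measure contains such a set $F$, and the result follows.
\end{proof}

\section{Conclusion}
For planar incompressible fields with measure vorticity, transport is well posed whenever the dimension $D$ of the singular vorticity and the time regularity $\alpha$ satisfy $\alpha(2-D)>1$. The control of the normal component that earlier results had to assume is supplied by the vorticity itself, through its closed streamlines. The exponent is optimal for avoidance.

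Our argument does not reach $\alpha(2-D)=1$. This is the natural scaling for a $D$-dimensional vorticity moved by its own velocity, since a cluster of size $R$ then turns over in time $R^{2-D}$. The theorem therefore gives no information on freely evolving fractal solutions of the Euler equations that have only this regularity.

\end{document}
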